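\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CM}{\texttt{CM-probR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}

\title{Consulting with an Unknown Prior:\\ Exact Incentives and the Sample Complexity of Selling Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers her private signal $\omega\in\Omega$ to a budget-constrained decision maker whose type $\theta\in\Theta$ may be correlated with it. Chen, Xu and Zheng proved that a consulting mechanism maximizes revenue when the joint prior is known. We show that the seller needs only the support of the prior and samples from it. A single consulting mechanism is \emph{exactly} incentive compatible, individually rational and obedient under every prior with that support, and its revenue is within $\eps$ of the known-prior optimum. It draws $O((\eps^{-4}+\log|\Omega|)/\pmin)$ samples in expectation, where $\pmin$ is the smallest positive probability of a pair $(\omega,\theta)$. This bound does not depend on the number of actions.

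Apart from the additive logarithm, the bound is optimal in the worst case. We prove that $\Omega(|\Omega||\Theta|/(\eta+\eps^2)^2)$ samples are necessary if incentives may be violated by $\eta\ge0$, even when $\pmin$ is of order $1/(|\Omega||\Theta|)$. This disproves the black-box theorem of Chen, Xu and Zheng, whose sample bound does not involve $|\Omega|$. We recover independence of $|\Omega|$, with exact incentives, when the correlation passes through a known summary of the signal.
\end{abstract}

\section{Introduction}

Credit bureaus and data brokers sell information to clients who already have some of their own. A lender that asks about a borrower has seen the loan application, and what it has seen is correlated with what the bureau knows. The seller can use this correlation to tell clients apart. However, she typically knows it only through past records.

We study this problem in the model of Babaioff, Kleinberg and Paes Leme~\cite{BKP}, with the budget constraints introduced by Chen, Xu and Zheng~\cite{CXZ}. The main theorem of \cite{CXZ} says that, for arbitrarily correlated signals, the best interactive protocol can be taken to be a \emph{consulting mechanism with probabilistic return} (\CM). The buyer names his type and deposits his budget. He then receives a recommended action and one of two possible refunds. The optimal such mechanism solves a linear program whose coefficients come from the prior.

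Exact knowledge of the prior matters here. The prior determines what each type thinks the advice is worth, what he expects to pay, and whether he wants to follow the advice. An arbitrarily small estimation error can therefore break a binding constraint. For a prior accessed through samples, \cite{CXZ} relax every incentive constraint by an additive error. We ask whether the relaxation is needed, and how many samples the problem requires.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) replaces the known prior in the optimality theorem for \CM\ by samples, at no cost in incentives. We give one \CM\ mechanism in which participating, reporting truthfully and following the advice are exactly optimal under every prior with a given support. It loses at most $\eps$ in revenue and uses $O((\eps^{-4}+\log|\Omega|)/\pmin)$ samples in expectation. It does not need to know $\pmin$. The key is a nearly uninformative signal about $\omega$ whose likelihoods depend on neither the prior nor the report, but whose Bayesian posterior for the reported type can be generated exactly from samples.

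We then prove a matching lower bound (Theorem~\ref{thm:lower}). With incentive error $\eta\ge0$ and revenue loss $\eps$, one needs $\Omega(|\Omega||\Theta|/(\eta+\eps^2)^2)$ samples, even with four actions, a public budget and $\pmin\ge1/(4|\Omega||\Theta|)$. For such priors this is the correct rate, up to logarithmic factors, throughout the range $0\le\eta\le\eps$. The rate $\eps^{-4}$ is already necessary for instances of constant size. The lower bound also shows that Theorem~5.5 of \cite{CXZ} is false for correlated signals. A second lower bound (Theorem~\ref{thm:rare}) shows that neither the dependence on $\pmin$ nor the knowledge of the support can be dropped from our main result.

Finally, we treat very large signal spaces (Theorem~\ref{thm:large}). If $\omega$ and $\theta$ are independent given a known summary of $\omega$, the same guarantees hold with a sample bound that depends on the summary and not on $|\Omega|$.

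Some questions remain. We do not know whether the additive $\log|\Omega|$ is needed, or whether exact incentives are possible with a fixed number of samples. For instances of constant size with $\pmin\to0$, the coefficient of $1/\pmin$ is only located between $\eps^{-2}$ and $\eps^{-4}$.

\subsection{Related Work}

The closest work is \cite{CXZ}, whose known-prior theorem is both our benchmark and a subroutine. Their sampling mechanism follows Dughmi and Xu~\cite{DX}, who hide the real state among samples and solve the empirical problem. Li, Ravi, Singh, Yi and Zhang~\cite{Li} use this idea in the model of \cite{BBS,CV}. They obtain exact incentive compatibility and revenue loss $\eps$ from $\widetilde O(|A|\min\{|\Theta|^2\eps^{-2},\eps^{-4}\})$ samples, where $A$ is the action set, and prove a lower bound of order $\eps^{-2}$. Their types share one belief about the state. They handle different beliefs by absorbing likelihood ratios into the utilities, which requires knowing those ratios. In our problem the ratios are unknown.

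Crémer and McLean~\cite{CMc} showed how correlation lets a seller extract surplus through side bets. Several papers ask how much of this survives in auctions when the distribution must be learned \cite{FHHK,ACS,ACLS,YB}. Dughmi, Hartline, Kleinberg and Niazadeh~\cite{DHKN} obtain exact incentive compatibility from samples through Bernoulli factories. Selling information adds the difficulty that the buyer can misreport and then reinterpret the advice.

We use two further ideas from the literature. Huber~\cite{Huber} attaches exponential waiting times to coin flips, so that the relative error of the resulting estimate has a law independent of the coin's bias. We combine this device with the planting of the real state from \cite{DX} to produce exact posteriors. For revenue we use the standard trick of discounting all prices proportionally, which appears in \cite{BBHM} and is usually attributed to Nisan.

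\section{Preliminaries}\label{sec:model}

\paragraph{Basic Setup.}
The sets $\Omega$, $\Theta$ and $A$ are finite. We include the buyer's budget in his type and write it $b_\theta$, which covers both public and private budgets. The seller's budget is $M$. The utility $u(\omega,\theta,a)$ is known, and as in \cite[Section~5]{CXZ} we normalize $u,b_\theta,M\in[0,1]$. The pair $(\omega,\theta)$ is drawn from a prior $\mu$ under which each type has probability $\mu(\theta)>0$. Type $\theta$ has belief $\mu_\theta=\mu(\cdot\mid\theta)$. We write
\[
\pmin=\min\{\mu(\omega,\theta):\mu(\omega,\theta)>0\},\qquad \mu_{\min}=\min_\theta\mu(\theta).
\]
An empirical prior may give a type probability zero, in which case we assign that type the uniform belief. All norms are $\ell_1$ norms.

\paragraph{Contracts and Consulting Mechanisms.}
A \emph{contract} $C$ maps $\omega$ randomly to a recommendation $a\in A$ and a net payment $t\in[-1,1]$. For a belief $q\in\Delta\Omega$, define
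\[
P(q,C)=\E[t],\qquad U_\theta(q,C)=\max_{\phi}\E\big[u(\omega,\theta,\phi(a,t))-t\big],
\]
where $\omega\sim q$, $(a,t)\sim C(\omega)$, and $\phi$ ranges over maps from outputs to actions. Let $U^{\rm ob}_\theta(q,C)$ be the payoff from the obedient response $\phi(a,t)=a$. Staying out is represented by a contract $C_\bot$ with a constant recommendation and no payment.

A \emph{menu} $(C_\theta)_{\theta\in\Theta}$ has one contract per report, with the payments of $C_\theta$ in $[-M,b_\theta]$. It is implemented by collecting the deposit $b_\theta$ and returning $b_\theta-t\ge0$, so the buyer never gains by leaving midway. He cannot deposit more than he has, so the options of type $\theta$ are $J(\theta)=\{\bot\}\cup\{\theta':b_{\theta'}\le b_\theta\}$. The menu is a \CM\ if every payment of $C_\theta$ is $b_\theta$ or $-M$. To \emph{round} a payment in $[-M,b_\theta]$ is to replace it by the lottery on $\{-M,b_\theta\}$ with the same mean.

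\begin{definition}[Validity]
A menu is \emph{$\eta$-valid} for $\mu$ if
\begin{equation}\label{eq:valid}
U^{\rm ob}_\theta(\mu_\theta,C_\theta)\ \ge\ U_\theta(\mu_\theta,C_j)-\eta\qquad\text{for all }\theta\in\Theta,\ j\in J(\theta).
\end{equation}
It is \emph{valid} if this holds with $\eta=0$.
\end{definition}

The case $j=\theta$ is obedience, and $j=\bot$ is individual rationality (IR). The other cases are incentive compatibility (IC), including misreports followed by disobedience. For \CM\ menus, the left side of \eqref{eq:valid} is linear in the menu and the right side is a sum of at most $2|A|$ maxima of $|A|$ linear functions. Maximizing the revenue $\sum_\theta\mu(\theta)P(\mu_\theta,C_\theta)$ subject to \eqref{eq:valid} is therefore a polynomial-size linear program. We call it $\mathrm{LP}_\eta(\mu)$ and let $\OPT(\mu)$ be the value of $\mathrm{LP}_0(\mu)$.

\begin{theorem}[{\cite[Theorems 4.2 and 4.3]{CXZ}}]
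For a known prior $\mu$, with public or private budgets, $\OPT(\mu)$ is the maximum revenue over all budget-feasible generic interactive protocols, that is, finite trees of buyer messages, seller messages and transfers.
\end{theorem}

\paragraph{Sampling Mechanisms.}
A \emph{sampling mechanism} receives $\omega$ and a report $\theta$, and privately draws i.i.d.\ samples from $\mu$ until it chooses to stop. It must stop almost surely. It then outputs $(a,t)$ with $t\in[-M,b_\theta]$. As in \cite{CXZ}, the buyer is not assumed to know $\mu$ and reports only his type. Averaging over the samples gives a menu for each $\mu$, and the validity and revenue of the mechanism refer to this menu. Lower bounds count expected samples under $(\omega,\theta)\sim\mu$ and truthful reporting. Our upper bounds hold for every signal and report.

\section{Correlated Signals with an Unknown Prior}\label{sec:upper}

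\subsection{Exact Incentives}

We first describe how a consultant would act on the buyer's behalf if she knew his belief.

\begin{definition}[Proxy contract]
Fix a \CM\ menu $(C_j)$ and a discount $\gamma\in(0,1)$. For a type $\theta$ and a belief $q$, the \emph{proxy contract} $D_{\theta,q}$ works as follows, with ties broken in a fixed order.
\begin{enumerate}
\item Choose $j\in J(\theta)$ to maximize $W_\theta(q,j)=U_\theta(q,C_j)+\gamma P(q,C_j)$, and a response $\phi$ attaining $U_\theta(q,C_j)$.
\item Draw $(a,t)\sim C_j(\omega)$. Recommend $\phi(a,t)$ and charge $(1-\gamma)t$, rounded to $\{-M,b_\theta\}$.
\end{enumerate}
\end{definition}

If $q$ is the buyer's true belief, he cannot improve on the proxy. If $q$ is merely an estimate, he generally can. Our mechanism produces an estimate that \emph{is} his true belief, conditional on a suitable auxiliary signal. Let $S$ be the support of $\mu$ and let $S_\theta=\{x\in\Omega:(x,\theta)\in S\}$. Given $\eps\in(0,1)$, set $\gamma=\eps/4$ and $r=1+\lceil(176/\eps^2)^2\rceil$.

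\begin{mechanism}[\CM\ with exponential clocks]\label{mech}\leavevmode
\begin{enumerate}
\item Draw $r|S|$ samples and let $\widehat\mu$ be their empirical distribution. Solve $\mathrm{LP}_0(\widehat\mu)$ to obtain a menu $(C_j)$.
\item Observe $\omega$. Collect a report $\theta'$ and the deposit $b_{\theta'}$.
\item Draw fresh samples one at a time, and give them arrival times whose gaps are independent exponentials of mean $1$. For $x\in S_{\theta'}$, let $T_x$ be the time of the $(r+1)$-st arrival of $(x,\theta')$ if $x\ne\omega$, and of the $r$-th arrival if $x=\omega$. Stop once all these times are determined.
\item Let $q(x)$ be proportional to $1/T_x$ on $S_{\theta'}$, and zero elsewhere.
\item Run $D_{\theta',q}$ on $\omega$.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:main}
For every prior $\mu$ with support $S$, Mechanism~\ref{mech} is a \CM\ that is exactly IC, IR and obedient, with expected revenue at least $\OPT(\mu)-\eps$. It draws
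\[
O\!\left(\frac{\eps^{-4}+\log|\Omega|}{\pmin}\right)
\]
samples in expectation. With real arithmetic and random draws at unit cost, its running time is polynomial in the input size and the number of samples.
\end{theorem}

The full proof is in Appendix~\ref{app:upper}. It rests on the following lemma. Let $\Gamma_\omega$ be the law of a vector $G=(G_x)_{x\in\Omega}$ of independent unit-scale Gamma variables, where $G_x$ has shape $r+1-\one\{x=\omega\}$. Let $q^G_\theta$ be the belief with $q^G_\theta(x)\propto\mu(x,\theta)/G_x$.

\begin{lemma}\label{lem:clock}\leavevmode
\begin{enumerate}
\item[(i)] Given any $\omega$, report $\theta'$ and outcome of Step 1, the belief in Step 4 is distributed as $q^G_{\theta'}$ with $G\sim\Gamma_\omega$.
\item[(ii)] If $\omega\sim\mu_\theta$ and $G\sim\Gamma_\omega$, then the conditional law of $\omega$ given $G$ is $q^G_\theta$.
\item[(iii)] In the setting of (ii), $\E\|q^G_\theta-\mu_\theta\|\le1/\sqrt{r-1}$.
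\end{enumerate}
\end{lemma}

Imagine that the buyer receives $G$ for free and then shops from the discounted menu. The seller cannot compute his posterior from $G$, because she does not know $\mu$. What she observes instead is $T_x=G_x/\mu(x,\theta')$, which determines the posterior of the reported type. She can thus play that type's optimal strategy in the imagined game. The law $\Gamma_\omega$ does not depend on the report, so lying only makes her play a different strategy in the same game.

\subsection{Approximate Incentives}

If a small incentive error is acceptable, the sample size can be fixed in advance and the support need not be known.

\begin{proposition}\label{prop:approx}
Let $0<\eta\le\eps<1$. Each of the following fixed sample sizes suffices for an $\eta$-valid \CM\ sampling mechanism with revenue at least $\OPT(\mu)-\eps$:
\begin{enumerate}
\item[(a)] $O\big((\eps^{-4}+\log(|\Omega|/\eta))/p\big)$, given a lower bound $0<p\le\pmin$;
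\item[(b)] $O\big((|\Omega|+\log(|\Theta|/\eta))/(\rho\eta^2)\big)$, given a lower bound $0<\rho\le\mu_{\min}$.
\end{enumerate}
\end{proposition}

Part (a) truncates Mechanism~\ref{mech}, and part (b) is a routine plug-in estimate. Both are proved in Appendix~\ref{app:approx}.

\section{Lower Bounds}\label{sec:lower}

\subsection{Optimality of the Sample Bound}

\begin{theorem}\label{thm:lower}
Let $K,L\ge1$ be integers, let $M\in[0,1]$, and let $\eta,\eps\ge0$ satisfy $0<\eta+\eps^2\le10^{-6}$. There is an instance with $|\Theta|=2K+2$, $|\Omega|=32L$, $|A|=4$ and public budget $1$, and a family of full-support priors with $\mu_{\min}=1/(4K)$ and $\pmin\ge1/(4|\Omega||\Theta|)$, with the following property. Any sampling mechanism that is $\eta$-valid and earns at least $\OPT(\mu)-\eps$ for every $\mu$ in the family draws
\[
\Omega\!\left(\frac{|\Omega||\Theta|}{(\eta+\eps^2)^2}\right)
\]
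samples in expectation under some prior in the family. This holds even if the only deviations considered are staying out, and misreporting and then following the recommendation.
\end{theorem}

At $\eta=0$ this matches Theorem~\ref{thm:main} up to a constant factor whenever $\log|\Omega|=O(\eps^{-4})$. More generally, consider full-support priors with $\pmin\ge1/(4|\Omega||\Theta|)$. Up to logarithmic factors, Theorem~\ref{thm:main} matches the lower bound for $\eta\le\eps^2$, and Proposition~\ref{prop:approx}(b) matches it for $\eps^2\le\eta\le\eps$.

We sketch the argument here and give the proof in Appendix~\ref{app:lower}. Two groups of types have beliefs and tastes within $O(\delta)$ of each other. To deter two high-value types, the seller must attach bets to the groups' contracts. These bets make each group prefer the other's contract by about $\delta^2$. We show that repairing this small violation costs about $\delta$ in revenue. Next we hide, in each belief of the two groups, a pattern of $L$ biases of size about $\delta^2$. A seller who knows the patterns can repair the violation for free. Learning one bias takes about $KL/\delta^4$ samples.

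\paragraph{The Black-box Theorem of Chen, Xu and Zheng.}
Theorem~5.5 of \cite{CXZ} asserts approximate IC, IR, obedience and optimality with a number of samples that depends only on the error parameters, $\mu_{\min}$, and the numbers of types, budgets and actions. Take $K=1$ and $\eta=\eps=10^{-7}$ in Theorem~\ref{thm:lower}. All those quantities are then constants, but $\Omega(|\Omega|)$ samples are necessary. So no mechanism has the asserted guarantee.

The gap is in the proof of their Lemma~5.4. That proof treats the real signal as a uniformly random member of one type's sample pool while holding the LP solution fixed. But the real signal is inserted into the pool of every type, so the LP input can identify it and the solution can depend on which member it is. Their known-prior results are unaffected.

\subsection{Rare Signals and Unknown Support}

One might hope to replace $1/\pmin$ by $|\Omega||\Theta|$ in Theorem~\ref{thm:main}, since rare pairs contribute little revenue. Exact obedience rules this out.

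\begin{theorem}\label{thm:rare}
There is an instance with two types, three seller signals, three actions and private budgets for which the following hold.
\begin{enumerate}
\item[(a)] For $0<\eps\le1/72$ and $0<p\le1/4$, there are two full-support priors with $\pmin\in[p/3,p/2]$ such that any sampling mechanism that is valid and earns at least $\OPT-\eps$ under both draws $\Omega(1/(\pmin\eps^2))$ samples in expectation under one of them.
\item[(b)] No single sampling mechanism is valid and earns at least $\OPT(\mu)-1/72$ under all priors $\mu$ of all supports.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rare}.

\section{Extension to Large Signal Spaces}\label{sec:large}

By Theorem~\ref{thm:lower}, a bound independent of $|\Omega|$ requires some structure. Suppose the seller knows a map $\zeta:\Omega\to Z$ such that $\omega$ and $\theta$ are independent given $\zeta(\omega)$. For instance, $\omega$ may be a full credit file, with the lender's information related to it only through a rating. Suppose she also knows the support of $(\zeta(\omega),\theta)$, and let $p_Z$ be the smallest positive probability of such a pair. Everything else about $\mu$ is unknown.

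\begin{theorem}\label{thm:large}
In this setting, with $|A|\ge2$, there is a \CM\ sampling mechanism that is exactly IC, IR and obedient and earns at least $\OPT(\mu)-\eps$ under every such prior. Its expected number of samples is
\[
O\!\left(\frac1{p_Z}\left(\frac{|A|\log|A|+\log|\Theta|}{\eps^4}+\log|Z|\right)\right).
\]
\end{theorem}

The mechanism evaluates $u$ and $\zeta$ only at sampled signals and the real signal. A constant $\zeta$ is the case of independent signals, treated without budgets in \cite{Li}. The proof, in Appendix~\ref{app:large}, plants the real signal among samples with the same summary and runs the clocks on summaries.

\appendix

\section{Omitted Proofs in Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:clock}}

(i) The arrival times form a Poisson process of rate $1$ with i.i.d.\ labels. Hence the arrivals of the different pairs $(x,\theta')$ are independent Poisson processes with rates $\mu(x,\theta')$. The variables $G_x=\mu(x,\theta')T_x$, for $x\in S_{\theta'}$, are therefore independent Gamma variables with the required shapes. Complete the vector with independent Gamma variables of the required shapes for $x\notin S_{\theta'}$. These extra coordinates do not affect $q^G_{\theta'}$, and $1/T_x=\mu(x,\theta')/G_x$ on $S_{\theta'}$. This argument includes the case $\omega\notin S_{\theta'}$, which can occur after a misreport.

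(ii) Let $\Gamma$ be the product law in which every shape is $r+1$. The ratio of the Gamma densities of shapes $r$ and $r+1$ at a point $g$ is $r/g$. So $\Gamma_x$ has density $L_x=r/G_x$ with respect to $\Gamma$. By Bayes' rule the posterior is $\mu_\theta(x)L_x/\overline L$, where $\overline L=\sum_x\mu_\theta(x)L_x$. This equals $q^G_\theta(x)$.

(iii) Under $\Gamma$, each $L_x$ has mean $1$ and second moment $r/(r-1)$. The marginal law of $G$ has density $\overline L$. By Cauchy--Schwarz, and because a weighted mean minimizes the weighted squared deviation,
\[
\E\|q_\theta^G-\mu_\theta\|=\E_\Gamma\sum_x\mu_\theta(x)|L_x-\overline L|
\le\Big(\E_\Gamma\sum_x\mu_\theta(x)(L_x-1)^2\Big)^{1/2}=\frac1{\sqrt{r-1}}.\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with two lemmas about proxy contracts.

\begin{lemma}\label{lem:proxy}
Fix a \CM\ menu, a discount $\gamma$, a type $\theta$ and a belief $q$.
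\begin{enumerate}
\item[(i)] $U^{\rm ob}_\theta(q,D_{\theta,q})$ is at least $U_\theta(q,C_\bot)$, and at least $U_\theta(q,D_{\theta',q'})$ for every type $\theta'\in J(\theta)$ and every belief $q'$.
\item[(ii)] If $U_\theta(q,C_j)\le U_\theta(q,C_\theta)+\beta$ for all $j\in J(\theta)$, then $P(q,D_{\theta,q})\ge P(q,C_\theta)-\gamma-\beta/\gamma$.
\end{enumerate}
In particular, $(D_{\theta,\nu_\theta})_\theta$ is a valid \CM\ for any prior $\nu$.
\end{lemma}

\begin{proof}
By construction, $U^{\rm ob}_\theta(q,D_{\theta,q})=\max_{j\in J(\theta)}W_\theta(q,j)$, and $W_\theta(q,\bot)=U_\theta(q,C_\bot)$. The contract $D_{\theta',q'}$ selects some $j'\in J(\theta')\subseteq J(\theta)$. Its output is a randomized function of the output of $C_{j'}$, and its expected payment under $q$ is $(1-\gamma)P(q,C_{j'})$. Any response to it can be simulated from the output of $C_{j'}$, so $U_\theta(q,D_{\theta',q'})\le W_\theta(q,j')$. This proves (i).

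For (ii), let $j$ be the choice of $D_{\theta,q}$. The inequality $W_\theta(q,j)\ge W_\theta(q,\theta)$ gives $P(q,C_j)\ge P(q,C_\theta)-\beta/\gamma$. The discount costs at most $\gamma$, since payments are at most $1$.
\end{proof}

Payoffs lie in $[-1,2]$ and payments in $[-1,1]$. Consequently, changing a belief by $\Delta$ in norm changes $U_\theta$ and $U_\theta^{\rm ob}$ by at most $3\Delta/2$, and $P$ by at most $\Delta$.

\begin{lemma}\label{lem:robust}
Build proxy contracts from an optimal solution of $\mathrm{LP}_0(\nu)$. For any prior $\nu'$ and any beliefs $(q_\theta)_\theta$,
\begin{equation}\label{eq:robust}
\sum_\theta\nu'(\theta)P(q_\theta,D_{\theta,q_\theta})\ \ge\ \OPT(\nu)-\gamma-\frac9\gamma\|\nu-\nu'\|-\frac4\gamma\sum_\theta\nu'(\theta)\|q_\theta-\nu'_\theta\|.
\end{equation}
Consequently, $\OPT(\nu')\ge\OPT(\nu)-\gamma-9\|\nu-\nu'\|/\gamma$.
\end{lemma}

\begin{proof}
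Let $\Delta_\theta=\|q_\theta-\nu_\theta\|$. The menu is valid for $\nu$, so Lemma~\ref{lem:proxy}(ii) applies with $\beta=3\Delta_\theta$. Since $\gamma<1$, it gives
\[
P(q_\theta,D_{\theta,q_\theta})\ge P(\nu_\theta,C_\theta)-\gamma-4\Delta_\theta/\gamma.
\]
We average this with weights $\nu'(\theta)$. First, $\sum_\theta\nu'(\theta)P(\nu_\theta,C_\theta)\ge\OPT(\nu)-\|\nu-\nu'\|$. Second, the identity
\[
\nu'(\theta)(\nu'_\theta-\nu_\theta)=\big(\nu'(\cdot,\theta)-\nu(\cdot,\theta)\big)+\big(\nu(\theta)-\nu'(\theta)\big)\nu_\theta
\]
gives $\sum_\theta\nu'(\theta)\|\nu'_\theta-\nu_\theta\|\le2\|\nu-\nu'\|$. The triangle inequality for $\Delta_\theta$ now yields \eqref{eq:robust}. For the last claim, take $q_\theta=\nu'_\theta$; the resulting menu is valid for $\nu'$ by Lemma~\ref{lem:proxy}.
\end{proof}

\paragraph{Incentives.}
By Lemma~\ref{lem:clock}(i), for every $\omega$ and report $\theta'$, the mechanism has the same output law as the following procedure: perform Step~1, draw $G\sim\Gamma_\omega$, and run $D_{\theta',q^G_{\theta'}}$. Neither of the first two operations involves the report.

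Let the true type be $\theta$, and condition on Step~1 and on $G$. Step~1 is independent of $(\omega,G)$, so by Lemma~\ref{lem:clock}(ii) the conditional law of $\omega$ is $q=q^G_\theta$. A truthful report yields the contract $D_{\theta,q}$. Any affordable report $\theta'$ yields $D_{\theta',q'}$ for the now fixed belief $q'=q^G_{\theta'}$. By Lemma~\ref{lem:proxy}(i), reporting truthfully and obeying is conditionally at least as good as any report followed by any response, and at least as good as staying out and taking any action. Taking expectations proves \eqref{eq:valid} with $\eta=0$. Every payment is $b_{\theta'}$ or $-M$, so the mechanism is a \CM.

\paragraph{Revenue.}
Under the same conditioning, type $\theta$ pays $P(q,D_{\theta,q})$ in expectation. Apply \eqref{eq:robust} with $\nu=\widehat\mu$ and $\nu'=\mu$, and use Lemma~\ref{lem:clock}(iii). Then bound $\OPT(\widehat\mu)$ from below by the last claim of Lemma~\ref{lem:robust}. The expected revenue is at least
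\[
\OPT(\mu)-2\gamma-\frac{18}\gamma\E\|\widehat\mu-\mu\|-\frac4{\gamma\sqrt{r-1}}.
\]
Moreover, $\E\|\widehat\mu-\mu\|\le\sum_{s\in S}\sqrt{\mu(s)/(r|S|)}\le1/\sqrt r$. The loss is thus at most $2\gamma+22/(\gamma\sqrt{r-1})\le\eps$.

\paragraph{Samples and Time.}
Step~1 uses $r|S|\le r/\pmin$ samples. The number of samples in Step~3 is independent of the gaps, which have mean $1$. Its expectation is therefore $\E\max_xT_x\le\E\max_xG_x/\pmin$. By Jensen's inequality,
\begin{equation}\label{eq:wait}
\E\max_xG_x\le2\ln\sum_x\E e^{G_x/2}\le2\ln\big(|\Omega|\,2^{r+1}\big).
\end{equation}
This gives the sample bound. Besides sampling, the mechanism solves one linear program and finds a best action for each of the at most $2|A|$ outputs of each contract. \qed

\subsection{Proof of Proposition~\ref{prop:approx}}\label{app:approx}

(a) Use Mechanism~\ref{mech} with accuracy $\eps/2$ and $\lceil r/p\rceil\ge r|S|$ samples in Step~1. In Step~3 draw exactly $n=O((r+\log(|\Omega|/\eta))/p)$ samples. In place of $S_{\theta'}$, use the set of $x$ for which $T_x$ has been determined; if it is empty, take $q$ uniform. By Chernoff and union bounds, this set equals $S_{\theta'}$ with probability at least $1-\eta/6$, for every $\omega$ and $\theta'$. On that event the output agrees with the untruncated mechanism. Each expected payoff therefore changes by at most $\eta/2$, and the revenue by at most $\eta/3$.

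(b) Run an optimal solution of $\mathrm{LP}_{\eta/4}(\widehat\mu)$. By Hoeffding's inequality and a union bound over subsets, an empirical distribution of $N$ samples on $d$ points has error above $\beta$ with probability at most $2^de^{-N\beta^2/2}$. A given type receives fewer than $n\rho/2$ of the $n$ samples with probability at most $e^{-n\rho/8}$, and $|\Theta|\le1/\rho$. So for the stated $n$, with probability at least $1-\eta/6$, the type marginal and all beliefs are estimated to within $\eta/12$.

On this event, passing between $\mu$ and $\widehat\mu$ changes each side of \eqref{eq:valid} by at most $\eta/8$ and the revenue of any menu by at most $\eta/6$. The optimal menu for $\mu$ is then feasible in the program. The computed menu is $\eta/2$-valid for $\mu$ and earns at least $\OPT(\mu)-\eta/3$. The complementary event adds at most $\eta/2$ to the expected violation and $\eta/3$ to the expected loss. \qed

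\section{Omitted Proofs in Section~\ref{sec:lower}}

We use a standard consequence of Wald's identity \cite[Lemma~1]{KCG} and Pinsker's inequality. Let $\mu,\mu'$ have the same finite support. Suppose a sampling procedure stops almost surely under both, and draws $n$ samples in expectation under $\mu$. Then the total variation distance between its two output laws satisfies
\begin{equation}\label{eq:tv}
\mathrm{TV}\le\sqrt{n\,\KL(\mu\|\mu')/2}.
\end{equation}
We also use $\ln\frac{1+x}{1-x}\le3x$ for $0\le x\le1/3$.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Set $\delta=100\sqrt{\eta+\eps^2}\le1/10$, $\delta'=\delta-\delta^2$ and $\alpha=2\delta^2$. A seller signal is
\[
\omega=(y_{+1},y_{-1},z,h_{+1},h_{-1},\ell)\in\{\pm1\}^5\times[L].
\]
An action is a pair $(j,g)\in\{\pm1\}^2$, read as the guess that $y_j=g$. The types form four classes, each of probability $1/4$, and types within a class are equally likely. The classes have the following parameters.
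\[
\begin{array}{c|cccc}
\text{class }c&1&2&3&4\\\hline
\text{number of types}&K&K&1&1\\
\text{belief parameter }m_c&\delta&-\delta&1/2&-1/2\\
\text{taste parameter }\tau_c&\delta'&-\delta'&1/2&-1/2\\
\text{sign }s_c&+1&-1&+1&-1
\end{array}
\]
Every type in class $c$ has utility
\[
u_c(\omega,(j,g))=\frac12+\frac{(2+j\tau_c)\,g\,y_j}{10(1+m_cz)}\in[0,1].
\]
Let $\nu_c(\omega)=(1+m_cz)/|\Omega|$. The priors $\mu^\sigma$ are indexed by signs $\sigma_{\theta,\ell}\in\{\pm1\}$, one for each $\ell\in[L]$ and each type $\theta$ in classes 1 and 2. A type $\theta$ in class $c$ has belief
\[
\mu_\theta^\sigma(\omega)=\begin{cases}\nu_c(\omega)\,(1+\alpha\,\sigma_{\theta,\ell}\,h_{s_c})&\text{if }c\le2,\\ \nu_c(\omega)&\text{if }c\ge3.\end{cases}
\]
All these probabilities are at least $1/(2|\Omega|)$, so $\pmin\ge1/(8K|\Omega|)\ge1/(4|\Omega||\Theta|)$.

Under every belief the bits $y_{\pm1}$ are uniform and independent of the other coordinates, so staying out gives utility $1/2$. Also $\E[1/(1+m_cz)]=1$ in class $c$. Learning $y_s$ therefore raises the utility of class $c$ by $(2+s\tau_c)/10$. The full surplus is $F=\frac14\sum_c(2+|\tau_c|)/10$.

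\begin{lemma}\label{lem:full}
$\OPT(\mu^\sigma)\ge F$ for every $\sigma$.
\end{lemma}

\begin{proof}
For a report $\theta$ in class $c$, write $s=s_c$ and recommend $(s,y_s)$. Charge $1/4$ if $c\ge3$. If $c\le2$, charge
\[
t=(2+\delta^2+sz-\sigma_{\theta,\ell}h_s)/10\in[0,1].
\]
Round these payments to $\{-M,1\}$. They carry no information about $y_{\pm1}$, so following the recommendation is optimal for every type after every report.

A truthful type in class 1 or 2 pays $(2+\delta^2+\delta-\alpha)/10=(2+\delta')/10$ in expectation. Thus every truthful type pays exactly his gain, and the revenue is $F$.

No type gains more than $1/4$ from one bit, so misreporting into class 3 or 4 is unprofitable. Consider a misreport $\theta$ in class $c\le2$. A buyer in the same class has $\E[\sigma_{\theta,\ell}h_s]\le\alpha$, so he pays at least his gain. A buyer in a class $c'\ne c$ has $\E[\sigma_{\theta,\ell}h_s]=0$, so his net gain is $(s(\tau_{c'}-m_{c'})-\delta^2)/10\le0$. The menu is therefore valid.
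\end{proof}

The next lemma shows that, without the hidden biases, an incentive error well below $\delta^2$ forces a loss of order $\delta$.

\begin{lemma}\label{lem:gadget}
Let $R_1,\dots,R_4$ be contracts. Let $v(c,c')$ be the expectation of $u_c(\omega,a)-\frac12-t$ when $\omega\sim\nu_c$ and $(a,t)\sim R_{c'}(\omega)$. Suppose that $\kappa\ge0$ and $v(c,c)\ge\max\{0,v(c,c')\}-\kappa$ for all $c,c'$. Then
\[
4F-\sum_cP(\nu_c,R_c)\ \ge\ \frac\delta{10}-\frac\kappa\delta.
\]
\end{lemma}

\begin{proof}
For uniform $\omega$ and $((j,g),t)\sim R_c(\omega)$, put
\[
X_c=\E[gy_j],\qquad Y_c=\E[jgy_j],\qquad B_c=\E[t],\qquad Q_c=\E[zt].
\]
Then $|X_c|,|Y_c|\le1$, and $v(c,c')=(2X_{c'}+\tau_cY_{c'})/10-B_{c'}-m_cQ_{c'}$. Writing $v_c=v(c,c)$, the hypothesis gives
\begin{equation}\label{eq:pair}
v_c\ge v_{c'}+(\tau_c-\tau_{c'})Y_{c'}/10-(m_c-m_{c'})Q_{c'}-\kappa.
\end{equation}
Let $Y=Y_1-Y_2\le2$ and $Q=Q_1-Q_2$. Adding \eqref{eq:pair} for $(c,c')=(1,2)$ and $(2,1)$ gives
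\[
Q\le(1-\delta)Y/10+\kappa/\delta.
\]
Now add \eqref{eq:pair} for $(3,1)$ and $(4,2)$, and substitute this bound. Since $(\frac12-\delta')-(\frac12-\delta)(1-\delta)=\delta/2$,
\begin{align*}
v_3+v_4&\ge v_1+v_2+(\tfrac12-\delta')Y/10-(\tfrac12-\delta)Q-2\kappa\\
&\ge v_1+v_2+\delta Y/20-\kappa/(2\delta)-\kappa.
\end{align*}
Using $v_1,v_2\ge-\kappa$ and $5\le1/(2\delta)$, we obtain $\sum_cv_c\ge\delta Y/20-\kappa/\delta$.

The surplus that class $c$ fails to realize is $w_c=(2+|\tau_c|-2X_c-\tau_cY_c)/10\ge0$. Moreover,
\[
w_1+w_2\ge\delta'(2-Y)/10\ge\delta(2-Y)/20.
\]
The left side of the claimed inequality equals $\sum_c(v_c+w_c)$, so adding the two bounds finishes the proof.
\end{proof}

It remains to show that a mechanism with few samples cannot use the hidden biases. We do this by flipping one sign at a time, as in Assouad's method. Let $R^\sigma_\theta(\omega)$ be the mechanism's output law on report $\theta$ and signal $\omega$ under $\mu^\sigma$, and let $n^\sigma(\theta,\omega)$ be its expected number of samples. Suppose that
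\[
\sum_{\omega,\theta}\mu^\sigma(\omega,\theta)\,n^\sigma(\theta,\omega)\le N\quad\text{for all }\sigma,
\qquad\text{and put}\qquad \xi=\alpha^2\sqrt{6N/(KL)}.
\]
Draw $\sigma$ uniformly, and independently draw a uniform type $\theta_c$ from each class. Define the averaged contracts $R_c(\omega)=\E[R^\sigma_{\theta_c}(\omega)]$.

\begin{lemma}\label{lem:avg}
Let $|f(\omega,a,t)|\le2$, and let $c,c'$ be classes, possibly equal. The expectations of $f$ in the following two experiments differ by at most $2\xi$:
\begin{enumerate}
\item[(1)] draw $\sigma,\theta_1,\dots,\theta_4$ as above, then $\omega\sim\mu^\sigma_{\theta_c}$ and $(a,t)\sim R^\sigma_{\theta_{c'}}(\omega)$;
\item[(2)] draw $\omega\sim\nu_c$ and $(a,t)\sim R_{c'}(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\ge3$ the expectations are equal, so let $c\le2$. Draw $\omega\sim\nu_c$ independently of $\sigma$ and the types. Let $f^\sigma$ be the mean of $f(\omega,\cdot)$ under $R^\sigma_{\theta_{c'}}(\omega)$. Let $\sigma'$ be $\sigma$ with the coordinate $(\theta_c,\ell)$ flipped. The difference of the two expectations is
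\[
\alpha\,\E[\sigma_{\theta_c,\ell}\,h_{s_c}f^\sigma]=\frac\alpha2\,\E\big[\sigma_{\theta_c,\ell}\,h_{s_c}(f^\sigma-f^{\sigma'})\big].
\]
The priors $\mu^\sigma$ and $\mu^{\sigma'}$ differ only in the bias of one bit, on an event of probability $1/(4KL)$. Hence
\[
\KL(\mu^\sigma\|\mu^{\sigma'})=\frac{\alpha}{4KL}\ln\frac{1+\alpha}{1-\alpha}\le\frac{\alpha^2}{KL}.
\]
By \eqref{eq:tv}, $|f^\sigma-f^{\sigma'}|\le4\alpha\sqrt{n^\sigma(\theta_{c'},\omega)/(2KL)}$. For every type $\theta$ in class $c'$ we have $\nu_c\le3\mu^\sigma_\theta$ pointwise and $\Pr[\theta_{c'}=\theta]=4\mu^\sigma(\theta)$. Therefore $\E[n^\sigma(\theta_{c'},\omega)]\le12N$. By Jensen's inequality, the difference is at most $2\alpha^2\sqrt{6N/(KL)}=2\xi$ in absolute value.
\end{proof}

Now average the mechanism's constraints for true type $\theta_c$ and report $\theta_{c'}$, and likewise its participation constraints. Lemma~\ref{lem:avg} with $f=u_c-\frac12-t$ shows that $R_1,\dots,R_4$ satisfy the hypothesis of Lemma~\ref{lem:gadget} with $\kappa=\eta+4\xi$. Lemma~\ref{lem:avg} with $f=t$, together with Lemma~\ref{lem:full}, gives $\frac14\sum_cP(\nu_c,R_c)\ge F-\eps-2\xi$. Hence
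\[
\delta^2/10\le\eta+4\xi+\delta(4\eps+8\xi)\le\eta+4\delta\eps+5\xi.
\]
Since $\eta\le\delta^2/10^4$ and $\eps\le\delta/100$, it follows that $\xi\ge\delta^2/100$. Substituting $\xi=4\delta^4\sqrt{6N/(KL)}$ gives
\[
N\ge\frac{KL}{6\cdot400^2\,\delta^4}=\Omega\!\left(\frac{|\Omega||\Theta|}{(\eta+\eps^2)^2}\right).\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:rare}}\label{app:rare}

Let $\Omega=A=\{0,1,2\}$, with two equally likely types and any $M\in[0,1]$. The \emph{rich} type has budget $1$, the uniform belief, and utility $\one\{a=\omega\}$. The \emph{poor} type has budget $0$. His utility is $0$ for action $0$ and $(1+\one\{a=\omega\})/2$ for $a\in\{1,2\}$.

Put $\beta=24\eps\le1/3$. For $i\in\{1,2\}$, let $\mu^i$ be the prior under which the poor type assigns probability $1-2p$ to signal $0$, $p(1+\beta)$ to signal $i$, and $p(1-\beta)$ to signal $3-i$. Then $\pmin=p(1-\beta)/2$. Selling $\omega$ to the rich type at expected price $2/3$, and giving the poor type no information, shows that $\OPT(\mu^i)\ge1/3$.

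(a) Under $\mu^i$, let $\pi_\omega$ be the probability that a poor report at signal $\omega$ receives the recommendation $3-i$. Obedience implies that action $0$ is never recommended after a poor report. It also implies $(1+\beta)\pi_i\le(1-\beta)\pi_{3-i}$, since otherwise the poor type would play $i$ when told to play $3-i$. Thus
\[
\max_\omega\pi_\omega-\min_\omega\pi_\omega\ge\beta\max_\omega\pi_\omega\ge\beta\pi_0.
\]
The rich type can report that he is poor and pay at most $0$. He can then guess a maximizer of $\pi$ when told $3-i$, and a minimizer otherwise. This earns at least $(1+\beta\pi_0)/3$. By IC he pays at most $(2-\beta\pi_0)/3$ when truthful, so the revenue is at most $1/3-\beta\pi_0/6$. Hence $\pi_0\le6\eps/\beta=1/4$.

Consider the run with a poor report and signal $0$. It recommends action $1$ with probability at least $3/4$ under $\mu^1$ and at most $1/4$ under $\mu^2$. Its two output laws are thus at distance at least $1/2$. On the other hand,
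\[
\KL(\mu^1\|\mu^2)=p\beta\ln\frac{1+\beta}{1-\beta}\le3p\beta^2.
\]
By \eqref{eq:tv}, this run draws at least $1/(6p\beta^2)$ samples in expectation under $\mu^1$. It occurs with probability $(1-2p)/2\ge1/4$, which proves (a).

(b) Take $\eps=1/72$, and let $\mu^0$ be the prior obtained by setting $p=0$. The same run stops almost surely under $\mu^0$. So for some $n$ it stops within $n$ samples with probability at least $0.9$. For small enough $p>0$, the first $n$ samples under each of $\mu^1,\mu^2$ are within total variation distance $0.1$ of those under $\mu^0$. Each of the two output laws is then within $0.2$ of the output law under $\mu^0$. This contradicts the distance $1/2$ established in (a). \qed

\section{Proof of Theorem~\ref{thm:large}}\label{app:large}

Discard summaries of probability zero. Let $H=(|\Theta|+1)|A|^{2|A|}$ and $R=\lceil c\,\eps^{-4}\ln(2H)\rceil$, for a sufficiently large absolute constant $c$.

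\paragraph{The Mechanism.}
Sample until every $z\in Z$ has appeared $R$ times as a summary. Let $w(z,1),\dots,w(z,R)$ be the first $R$ signals with summary $z$. Draw $I$ uniformly from $[R]$ and overwrite $w(\zeta(\omega),I)$ with the real signal $\omega$.

By conditional independence, given $(\theta,\zeta(\omega),I)$ the entries of the resulting table are independent, with $w(z,i)\sim\mu(\cdot\mid\zeta=z)$. So the table is independent of $(\theta,\zeta(\omega),I)$. Conditional on the table, we have an instance with signal set $Z\times[R]$, real signal $(\zeta(\omega),I)$, utilities $u(w(z,i),\theta,a)$, and prior
\[
\mu^w((z,i),\theta)=\Pr\nolimits_\mu[\zeta(\omega)=z,\ \theta]\,/\,R.
\]
Run Mechanism~\ref{mech} on this instance with accuracy $\eps/2$ and fresh samples, with one change. Compute $\widehat\mu$ and $q$ from the pairs (summary, type) alone, and then take their products with the uniform distribution on $[R]$.

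\paragraph{Incentives and Samples.}
Apply Lemma~\ref{lem:clock} with $Z$ in place of $\Omega$. The index $I$ is uniform and independent of the type, the summary and $G$. So the product belief is the exact posterior of the reported type on $Z\times[R]$. Taking products with the uniform distribution also preserves $\ell_1$ distances. The proof of Theorem~\ref{thm:main} therefore shows that, conditional on each table, the mechanism is valid and earns at least $\OPT(\mu^w)-\eps/2$. The table does not depend on the report, so validity also holds unconditionally.

By the calculation in \eqref{eq:wait}, the table costs $O((R+\log|Z|)/p_Z)$ samples in expectation. The remaining steps cost $O((\eps^{-4}+\log|Z|)/p_Z)$.

\paragraph{Revenue.}
It remains to show that $\E[\OPT(\mu^w)]\ge\OPT(\mu)-\eps/2$. Take an optimal \CM\ menu $(C_j)$ for $\mu$, and let it act on $(z,i)$ through $w(z,i)$. Fix $\theta$. There are at most $H$ pairs consisting of an option $j\in J(\theta)$ and a response $\phi$. For each pair, the payoff under $\mu^w_\theta$ is an average of $R$ independent variables in $[-1,2]$, one for each index $i$. Their common mean is the payoff under $\mu_\theta$. Let $\Delta_\theta$ be the largest absolute deviation from this mean over all pairs. Hoeffding's maximal inequality gives
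\[
\E\Delta_\theta\le3\sqrt{\ln(2H)/(2R)}\le\eps^2/32.
\]
Apply Lemma~\ref{lem:proxy} in the table instance with $q=\mu^w_\theta$, $\gamma=\eps/4$ and $\beta=2\Delta_\theta$. It gives a valid \CM\ for $\mu^w$ in which type $\theta$ pays at least $P(\mu^w_\theta,C_\theta)-\eps/4-8\Delta_\theta/\eps$. Since $\E[P(\mu_\theta^w,C_\theta)]=P(\mu_\theta,C_\theta)$, averaging over tables and types gives $\E[\OPT(\mu^w)]\ge\OPT(\mu)-\eps/2$. \qed

\end{document}
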